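# Calderón–Zygmund theory for the inhomogeneous inverse mean curvature flow equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study BV solutions of $-\operatorname{div}(Du/|Du|)+|Du|=f$ in $\mathbb R^N$. We show that every solution with $f\in L^1$ belongs to $W^{1,1}_{\rm loc}$. More generally, the 1-Laplacian of a BV function is singular with respect to the Cantor part of its derivative. For solutions bounded from below we prove maximal regularity: $f\in L^q$ implies $\nabla u\in L^q_{\rm loc}$, with a linear estimate. This holds for all $q>N$, and for all $q>\max\{1,(N-1)/2\}$ when $f\ge0$. Neither threshold can be lowered. For $q>N$, these solutions are Hölder continuous with the optimal exponent $2(q-N)/(2q-N+1)$, which exceeds Morrey's exponent.

## 1. Introduction

Let $N\ge2$. The equation
$$-\operatorname{div}\frac{Du}{|Du|}+|Du|=f \tag{1.1}$$
says that the level sets of $u$ move with speed $1/(H+f)$, where $H$ is their mean curvature. For $f=0$ it is the level set equation of the inverse mean curvature flow [HI].

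We use the notion of solution of [MS1, LS1, LS2]. Let $T_k$ denote truncation at $\pm k$ and let $(z,Dv)$ be Anzellotti's pairing [An]. A pair $(u,z)$ is **calibrated** if $u\in BV_{\rm loc}$, $|z|\le1$, $\operatorname{div}z$ is a Radon measure, and $(z,DT_ku)=|DT_ku|$ for all $k$. For $f\in L^1_{\rm loc}$, we call $u$ a **solution** if $D^ju=0$ and there is a calibrated pair $(u,z)$ with $-\operatorname{div}z+|Du|=f$.

### Previous results

Mazón and Segura de León [MS1] solved the Dirichlet problem for $0\le f\in L^q$, $q>N$. They treated exterior domains in [MS2]. Latorre and Segura de León extended the theory to $L^{N,\infty}$ data [LS1] and to $L^1$ data [LS2], and found the optimal summability of $u$. They note in [LS1] that the natural space for the problem would be $W^{1,1}_0$. The regularity obtained for the derivative in these works is that the measure $Du$ has no jump part.

For $f=0$, locally Lipschitz solutions were constructed by Huisken–Ilmanen [HI] and Moser [Mo]. Recently Chen and Lien [CL] proved that every locally bounded BV solution with $f=0$ is locally Lipschitz. These gradient bounds come from differentiating an approximating equation, which is not available for measurable $f$. To my knowledge, neither continuity nor absence of a Cantor part was known for general bounded $f$.

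P.-L. Lions conjectured maximal $L^q$ regularity for $-\Delta u+|\nabla u|^\gamma=f$, and Cirant and Goffi [CG] proved it. Cirant, Goffi and Leonori [CGL] treated the $p$-Laplacian for $p\ge2$, with $q>2$ and $q$ above the scaling exponent $N(\gamma-p+1)/\gamma$. Equation (1.1) is the case $p=\gamma=1$. Its scaling exponent is $N$, and its principal part has no smoothing effect of its own.

### New results

**Theorem A.** *If $(u,z)$ is calibrated, then $\operatorname{div}z$ and $D^cu$ are mutually singular. Consequently every solution of (1.1) with $f\in L^1_{\rm loc}$ belongs to $W^{1,1}_{\rm loc}$.*

**Theorem B.** *There is $c_N>0$ with the following property. Let $1<q<\infty$ and let $u$ be a solution in $B_2$ that is bounded from below. Assume one of the following:*

*(a) $q>N$;*

*(b) $q>(N-1)/2$ and $\|f_-\|_{L^N(B_2)}\le c_N$, for instance $f\ge0$;*

*(c) $\operatorname{osc}_{B_2}u\le M$.*

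*Then*
$$\|\nabla u\|_{L^q(B_1)}\le C\big(1+\|f\|_{L^q(B_2)}\big), \tag{1.2}$$
*and the same holds with $L^{q,\infty}$ on both sides. The constant depends only on $N$ and $q$, and in case (c) on $M$.*

The lower bound on $u$ does not enter the constant. It cannot be omitted, since $(N-1)\log|x|$ is a solution with $f=0$.

**Corollary.** *Let $\Omega$ be a bounded Lipschitz domain, let $0\le f\in L^1(\Omega)$, and let $u\in BV(\Omega)$ be the nonnegative solution with zero trace. Then $u\in W^{1,1}_0(\Omega)$.*

*Suppose also that $\mathbb R^N\setminus\overline\Omega$ is a union of balls of a fixed radius, as for convex or $C^{1,1}$ domains. Then, for finite $q>\max\{1,(N-1)/2\}$,*
$$\|\nabla u\|_{L^q(\Omega)}\le C(\Omega,q)\big(1+\|f\|_{L^q(\Omega)}\big),$$
*and likewise in $L^{q,\infty}$. In particular, $f\in L^{N,\infty}$ implies $\nabla u\in L^{N,\infty}$.*

For the gradient terms $g(v)|Dv|$ with $g\ge m>0$ considered in [LS1], the solution is $v=G^{-1}(u)$ with $G'=g$. So these estimates also apply to $g(v)|\nabla v|$.

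**Theorem C.** *Let $N<q<\infty$ and $f\in L^q_{\rm loc}$. Every solution that is locally bounded from below belongs to $C^{0,\alpha}_{\rm loc}$, where*
$$\alpha=\frac{2(q-N)}{2q-N+1}>1-\frac Nq .$$

**Theorem D (sharpness).**

*(i) For $1<q\le N$, estimate (1.2) with $C=C(N,q)$ fails among Lipschitz solutions with signed data.*

*(ii) For $1<q<(N-1)/2$, it fails among Lipschitz solutions with $f\ge0$.*

*(iii) The exponent in Theorem C cannot be increased, even for $f\ge0$.*

*(iv) There is a bounded solution with positive continuous datum that is not locally Lipschitz.*

I do not settle the borderline case $q=(N-1)/2>1$ of Theorem B(b).

### The idea

Let $H=\operatorname{div}z$. Let $u_\sigma$ be the least function above $u$ whose level sets have mean curvature at most $\sigma$. This curvature bound is preserved by taking infima over balls of radius $s$. Differentiating that fact at $s=0$ formally gives
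$$\int_{\{u_\lambda>u\}\cup\{|\nabla u|>\lambda\}}(H-\lambda)(|\nabla u|-\lambda)\,dx\le\int_\lambda^\infty\Big(\int|Du|-\int|Du_\sigma|\Big)d\sigma .$$
Since $H=|\nabla u|-f$, the integrand on the left is a square up to the datum. The right side is small when $u$ has small oscillation. This formula is only motivation: Proposition 3 is the rigorous statement that we use.

The family of obstacle problems goes back to Barozzi, Gonzalez and Tamanini [BGT]. An obstacle problem also replaces the Calderón–Zygmund decomposition in the recent linear work [OSS].

## 2. Obstacle problems for the total variation

We use standard BV theory [AFP]. We write $\tilde v$ for the approximate limit, $S_v$ for the set where it does not exist, and $v^*$ for the precise representative. In this section all functions are bounded and locally BV.

Put $J(a)=\int|Da|$ and $J_\sigma(a)=J(a)+\sigma\int a$ for $\sigma>0$. The integrals are taken over a fixed open set that compactly contains the region where functions are modified. We have the submodularity inequality
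$$J_\sigma(a\wedge b)+J_\sigma(a\vee b)\le J_\sigma(a)+J_\sigma(b), \tag{2.1}$$
and likewise for $J$.

The pairing satisfies $|(z,Dv)|\le|Dv|$ for bounded $v\in BV$ [LS1, §3]. If $\bar v$ is a truncation of $v$, then $|Dv|=|D\bar v|+|D(v-\bar v)|$. Hence truncations of a calibrated function are calibrated by the same field. For bounded calibrated $u$ and bounded, compactly supported $\varphi\in BV$, Green's formula gives
$$J(u-\varphi)\ge J(u)+\int\varphi^*\,d(\operatorname{div}z). \tag{2.2}$$

For a ball $\omega$, define
$$\mathcal D_\sigma(a,\omega)=\sup\{J_\sigma(a)-J_\sigma(b):\ b\ge a,\ b=a\text{ outside }\omega\}.$$
A maximizer $b$ is called a **$\sigma$-lift** of $a$ in $\omega$. If $O$ is a ball or $\mathbb R^N$, we call $\psi$ a **$\sigma$-supersolution** in $O$ when $\mathcal D_\sigma(\psi,\omega)=0$ for all balls $\omega\Subset O$.

**Lemma 1.**

*(i) Lifts exist, are bounded above by $\sup a$, and are $\sigma$-supersolutions in $\omega$. Any choice of lifts $a_\sigma$ is nonincreasing in $\sigma$, and*
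$$\mathcal D_\lambda(a,\omega)-\mathcal D_\Lambda(a,\omega)=\int_\lambda^\Lambda\!\int_\omega(a_\sigma-a)\,dx\,d\sigma .$$

*(ii) Let $\psi$ be a $\sigma$-supersolution in $O\Supset\omega$. Then $\mathcal D_\sigma(a\wedge\psi,\omega)\le\mathcal D_\sigma(a,\omega)$. If $\psi\ge a$, some $\sigma$-lift of $a$ lies below $\psi$.*

*(iii) The infimum of a uniformly bounded countable family of $\sigma$-supersolutions is a $\sigma$-supersolution.*

*Proof.* (i) The first assertions follow from truncation and the direct method. For $\sigma<\sigma'$, compare $a_\sigma$ with $a_\sigma\vee a_{\sigma'}$, and $a_{\sigma'}$ with $a_\sigma\wedge a_{\sigma'}$. By (2.1), $(\sigma'-\sigma)\int(a_{\sigma'}-a_\sigma)_+\le0$. Finally, $\sigma\mapsto\mathcal D_\sigma$ is convex, and $-\int(a_\sigma-a)$ is a subgradient at $\sigma$.

(ii) If $b\le\psi$ outside $\omega$, then $J_\sigma(b\vee\psi)\ge J_\sigma(\psi)$. So (2.1) gives
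$$J_\sigma(b\wedge\psi)\le J_\sigma(b). \tag{2.3}$$
This proves the second claim. For the first, let $b$ be a competitor for $a\wedge\psi$. By (2.3) we may assume $b\le\psi$. Then $b\wedge a=a\wedge\psi$, and $J_\sigma(a\wedge\psi)-J_\sigma(b)\le J_\sigma(a)-J_\sigma(a\vee b)\le\mathcal D_\sigma(a,\omega)$.

(iii) Finite minima are covered by (ii), so let $\psi_j\downarrow\psi$. Replacing $\psi_j$ by its upper bound on a ball gives uniform local BV bounds. If $b$ is a competitor for $\psi$, then $J_\sigma(b\wedge\psi_j)\le J_\sigma(b)$ by (2.3). Conclude by lower semicontinuity. ∎

Define the upper semicontinuous function
$$\psi^s(x)=\operatorname*{ess\,inf}_{B_s(x)}\psi .$$
It agrees a.e. with $\inf_j\psi(\cdot+y_j)$ for any dense sequence $(y_j)$ in $B_s$.

**Lemma 2.** *For every open $O$ compactly contained in the domain of $\psi$,*
$$\liminf_{s\to0}\frac1s\int_O(\psi-\psi^s)\ge|D\psi|(O). \tag{2.4}$$
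*If $\psi$ is a $\sigma$-supersolution in $B_r$, then:*

*(i) $\psi^s$ is a $\sigma$-supersolution in $B_{r-s}$;*

*(ii) if $2\sigma s\le1$, $x\in B_{r-2s}$ and $\psi^s(x)<t$, then $|\{\psi<t\}\cap B_{2s}(x)|\ge c(N)s^N$;*

*(iii) $(\psi-\psi^s)/s\to|\nabla\psi|$ a.e. in $B_r$.*

*Proof.* Take finitely many $0\le\eta_i\in C_c^\infty(O)$ with $\sum\eta_i\le1$, and vectors $|e_i|<1$. Since $\psi^s\le\psi$ and $\psi^s\le\psi(\cdot-se_i)$ a.e., the lower limit is at least $\sum\int\eta_i\,e_i\cdot dD\psi$. Taking the supremum gives (2.4).

Part (i) follows from Lemma 1(iii).

For (ii), note that truncations and increasing affine functions of supersolutions are supersolutions. By Lemma 1(iii), so is $1_{\{\psi\ge t\}}$. Let $F=\{\psi<t\}$ and $m(\rho)=|F\cap B_\rho(x)|$. Comparing $F$ with $F\setminus B_\rho(x)$ gives $P(F\cap B_\rho(x))\le2m'+\sigma m$ for a.e. $\rho<2s$. The isoperimetric inequality and $\sigma\rho\le1$ yield $m'\ge c\,m^{1-1/N}$. As $m(s)>0$, we can integrate from $s$ to $2s$.

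For (iii), let $x$ be a point of approximate differentiability. The lower limit is clearly at least $|\nabla\psi(x)|$. Fix $\theta>0$ and put $t=\psi(x)-s\big((1+2\theta)|\nabla\psi(x)|+\theta\big)$. If $\psi^s(x)<t$, then (ii) at scale $\theta s$ gives $|\{\psi<t\}\cap B_{(1+2\theta)s}(x)|\ge c\,\theta^Ns^N$. This is impossible for small $s$. ∎

## 3. The main estimate

For a positive measure $\mu=g\,dx+\beta$ with $\beta$ singular, write $(\mu-t)_+=(g-t)_+dx+\beta$.

**Proposition 3.** *Let $0<\varepsilon\le1/4$ and $\lambda\ge1/\varepsilon$. Let $(u,z)$ be calibrated in $B_1$, with $u\in BV(B_1)$ and $0\le u\le\varepsilon$. Suppose that*
$$\operatorname{div}z=|Du|+f_0+f_1,$$
*where $f_0$ is a function with $|f_0|\le\varepsilon\lambda$ and $f_1$ is a finite measure. Set*
$$X=(|Du|-\lambda/4)_+(B_1),\qquad Y=|f_1|(B_1)+|D^ju|(B_1).$$
*Then*
$$(|Du|-2\lambda)_+(B_{1/2})\le C(N)\,(\varepsilon X+Y).$$

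*Proof.* Put $W=X+Y$. Let $L=\ell\lambda$, where $\ell=\ell(N)\ge3$ is fixed at the end. Throughout, $o(1)$ refers to $s\to0$ with everything else fixed.

**Step 1: removing very negative curvature.** Let $v$ minimize $J(b)-\lambda\int b$ among $b\le u$ with $b=u$ outside $B_{7/8}$. By truncation, $0\le v\le\varepsilon$.

Let $U\in BV$ be bounded and equal to $u$ outside $B_{7/8}$. Let $\kappa\ge0$ and $\varphi=(u-U)\wedge\kappa$. Since $(U+\kappa)\vee u=u-\varphi+\kappa$, submodularity gives
$$J(U)+J(u)\ge J(u-\varphi)+J\big((U+\kappa)\wedge u\big).$$
Apply (2.2) to the first term on the right, and the minimality of $v$ to the second:
$$J(U)-J(v)\ge\int\varphi^*d|Du|-\varepsilon\lambda\|\varphi\|_1-|f_1|(B_1)\|\varphi\|_\infty+\lambda\int\big((U+\kappa)\wedge u-v\big). \tag{3.1}$$

Let $Z=S_u\cup S_v\cup\{\tilde u\ne\tilde v\}$. Take $U=v$ in (3.1), divide by $\kappa$, and let $\kappa\to0$. Since $|Du|(S_u\cup S_v)=|D^ju|(B_1)$, we get $|Du|(Z)+\frac34\lambda|Z|\le Y$. Outside $Z$ we have $Du=Dv$, by locality [AFP, Proposition 3.92 and Remark 3.93]. Also $J(v)\le J(u)$. Therefore
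$$|Du|(Z)\le Y,\qquad|Dv|(Z)\le Y,\qquad\lambda|Z|\le2Y. \tag{3.2}$$
Write $|Dv|=g\,dx+\beta$ with $\beta$ singular, and put $\nu=(|Dv|-\lambda/2)_+$. Then $\nu(B_1)\le W$.

Next take $\kappa=0$ and $U=v+h$, where $h\ge0$ vanishes outside $B_{7/8}$. Then $|\varphi|\le h$, so (3.1) gives
$$J(v)-J(v+h)\le\frac\lambda2\int h+W\|h\|_\infty. \tag{3.3}$$

**Step 2: the lifts of $v$.** Let $v+h$ be a $\sigma$-lift of $v$ in a ball $\omega\subset B_{3/4}$, with $\sigma\ge\lambda$. We claim that
$$\mathcal D_\sigma(v,\omega)\le\varepsilon W,\qquad J(v)-J(v+h)\le2\varepsilon W,\qquad\lambda|\{h>0\}|\le2W. \tag{3.4}$$
Since $h\le\varepsilon$, (3.3) gives $0\le\mathcal D_\sigma(v,\omega)\le\varepsilon W-\frac\lambda2\int h$. This and (3.3) imply the first two bounds.

For the third, let $h_\kappa=h\wedge\kappa$. Submodularity for $v+h$ and $v+\kappa$, followed by the minimality of the lift, gives
$$J(v+h_\kappa)-J(v)\le J(v+h)-J(v+h-h_\kappa)\le-\sigma\int h_\kappa .$$
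By (3.3), $\frac\lambda2\int h_\kappa\le W\kappa$. Divide by $\kappa$ and let $\kappa\to0$.

The functions $r\mapsto\mathcal D_\lambda(v,B_r)$ and $r\mapsto\nu(B_r)$ are nondecreasing. So we can fix $r\in(1/2,3/4)$ at which both are differentiable and
$$\frac d{dr}\mathcal D_\lambda(v,B_r)\le16\varepsilon W,\qquad\frac d{dr}\nu(B_r)\le16W,\qquad|Dv|(\partial B_r)=0. \tag{3.5}$$
For $\lambda\le\sigma\le3\lambda$, let $v_\sigma$ be a $\sigma$-lift of $v$ in $B_r$. Put $\psi=v_{3\lambda}$.

**Step 3: a displacement of the level sets.** For small $s$, define
$$\xi_s=\frac{(v-\psi^s)_+}s\,1_{B_{r-2s}},\qquad\xi=g\,1_{\{\psi=v\}\cap B_r}.$$
By Lemma 2(iii), $\xi_s\to\xi$ a.e. We need two further facts about $\xi_s$. Both start from Lemma 2(ii), which after integration in $t$ gives, for $K\ge0$ and $x\in B_{r-2s}$,
$$s(\xi_s(x)-K)_+\le Cs^{-N}\int_{B_{2s}}\big(v(x)-\psi(x+y)-Ks\big)_+dy. \tag{3.6}$$

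*The boundary layer.* Let $A=B_{r-2s}\setminus B_{r-3s}$ and $|y|<2s$. Mollification and Jensen's inequality give
$$\int_A\big(v(x)-v(x+y)-\lambda|y|/2\big)_+dx\le|y|\,\nu(B_r\setminus B_{r-5s}).$$
By (3.6), $\psi\ge v$ and (3.5), we obtain $\int_A(\xi_s-\lambda)_+\le s(CW+o(1))$. Hence there is a ball $\omega=B_{r'}$, with $r-3s<r'<r-2s$, such that the exterior trace satisfies
$$\int_{\partial\omega}(\xi_s-\lambda)_+\,d\mathcal H^{N-1}\le CW+o(1). \tag{3.7}$$

*Concentration.* Put
$$\Gamma_s=\{x\in B_r\setminus S_v:\ \tilde v>\psi^s+(L+\lambda)s\},\qquad m=\limsup_{s\to0}\beta(\Gamma_s).$$
We claim that, with $C_1=C_1(N)$ independent of $\ell$,
$$\limsup_{s\to0}\int|\xi_s-\xi|\le C_1(m+Y). \tag{3.8}$$

Fix $|y|<2s$ and $t$, and consider the set of $x\in B_{r-2s}$ with $\psi(x+y)+Ks<t\le v(x)$. For a.e. such $x$, the function $1_{\{v<t\}}$ takes different values at $x$ and $x+y$. Moreover, the segment joining these points lies in the open set $O_t=B_r\cap\{\psi^{2s}+Ks<t\}$. So the set has measure at most $2s\,P(\{v<t\};O_t)$.

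Integrate in $t$. Use (3.6), the coarea formula, and the fact that $\tilde v=t$ on $\partial^*\{v<t\}\setminus S_v$. This gives
$$\int(\xi_s-K)_+\le C|Dv|(S_v)+C|Dv|\big(\{x\in B_r\setminus S_v:\tilde v>\psi^{2s}+Ks\}\big).$$
For $K\ge2(L+\lambda)$, the last set lies in $\Gamma_{2s}$. Also $\limsup_s(v-\psi^{2s})/s\le2g$ a.e. in $B_r$. Thus
$$\limsup_{s\to0}\int(\xi_s-K)_+\le C\Big(Y+m+\int_{\{2g\ge K\}}g\Big).$$
Since $\xi_s\wedge K\to\xi\wedge K$ in $L^1$, letting $K\to\infty$ proves (3.8).

**Step 4: the competitor.** Let $\hat v=v-s\xi_s$, which equals $v\wedge\psi^s$ in $B_{r-2s}$. By Lemmas 1(ii) and 2(i),
$$\mathcal D_{3\lambda}(\hat v,\omega)\le\mathcal D_{3\lambda}(v,\omega)\le\mathcal D_{3\lambda}(v,B_r).$$
For $\lambda\le\sigma\le3\lambda$, the function $(v_\sigma)^s$ is a $\sigma$-supersolution in $B_{r-2s}$, and $(v_\sigma)^s\ge\psi^s\ge\hat v$ there. So some $\sigma$-lift of $\hat v$ in $\omega$ lies below $(v_\sigma)^s$. Apply Lemma 1(i) to $(\hat v,\omega)$ and to $(v,B_r)$, and subtract:
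$$\mathcal D_\lambda(\hat v,\omega)-\mathcal D_\lambda(v,B_r)\le2\lambda s\int\xi_s-\int_\lambda^{3\lambda}\Big[\int_\omega\big(v_\sigma-(v_\sigma)^s\big)+\int_{B_r\setminus\omega}(v_\sigma-v)\Big]d\sigma .$$

The bracket is nonnegative. Divide it by $s$. By (2.4) and the trace theorem, its lower limit is at least
$$|Dv_\sigma|(B_r)+\int_{\partial B_r}(v_\sigma-v)\,d\mathcal H^{N-1}=|Dv_\sigma|(\overline{B_r})\ge|Dv|(B_r)-2\varepsilon W.$$
Here the trace is the interior one, and we used (3.4). Fatou's lemma and (3.5) now give
$$\mathcal D_\lambda(\hat v,\omega)-\mathcal D_\lambda(v,\omega)\le s\Big(2\lambda\int\xi_s-2\lambda|Dv|(B_r)+C\lambda\varepsilon W+o(1)\Big). \tag{3.9}$$

Define $a=\hat v+\lambda s$ in $\omega$, and $a=(\hat v+\lambda s)\vee v$ outside $\omega$. The quantity $\mathcal D_\lambda(\cdot,\omega)$ is unchanged by adding constants. It depends on the exterior values only through their trace, and is 2-Lipschitz in that trace in $L^1(\partial\omega)$. By (3.7),
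$$\mathcal D_\lambda(a,\omega)\le\mathcal D_\lambda(\hat v,\omega)+s(CW+o(1)).$$

Let $V$ be a $\lambda$-lift of $v$ in $\omega$, and set $U=a\wedge V$. Outside $\omega$ we have $U=v$ and $a\vee V=a$. By (2.1),
$$\mathcal D_\lambda(a,\omega)\ge J_\lambda(a)-J_\lambda(a\vee V)\ge J_\lambda(U)-J_\lambda(V)=J_\lambda(U)-J_\lambda(v)+\mathcal D_\lambda(v,\omega).$$
Combining these bounds with (3.9) and $\varepsilon\lambda\ge1$, we get
$$\frac{J_\lambda(U)-J_\lambda(v)}s\le2\lambda\int\xi_s-2\lambda|Dv|(B_r)+C\lambda\varepsilon W+o(1). \tag{3.10}$$

**Step 5: testing the equation.** Put
$$\zeta_s=\frac{v-U}s=1_\omega\max\Big\{\xi_s-\lambda,\ \frac{v-V}s\Big\}\ge-\lambda .$$
Apply (3.1) to $U$ with $\kappa=Ls$. Then $\varphi/s\ge\zeta_s\wedge L$ and $|\varphi|\le Ls$. The last integrand in (3.1) is at least $-s(\zeta_s-L)_+$. The function $\varphi$ vanishes outside $Z\cup\{V>v\}\cup\{\xi_s>\lambda\}$. This set has measure at most $CW/\lambda+o(1)$, by (3.2), (3.4) and $\xi_s\to\xi\le g$.

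By (3.2), we may replace $|Du|$ by $|Dv|$ at a cost $2LY$. Comparing with (3.10) gives
$$\int(\zeta_s\wedge L)^*d|Dv|-\lambda\int\zeta_s-\lambda\int(\zeta_s-L)_++2\lambda|Dv|(B_r)-2\lambda\int\xi_s\le C\lambda(\varepsilon X+Y)+o(1), \tag{3.11}$$
where $C=C(N,\ell)$. We now bound the left side from below.

*The singular part.* Since $\psi^s$ is upper semicontinuous, $(\zeta_s\wedge L)^*=L$ on $\Gamma_s\cap\omega$. So the terms involving $\beta$ contribute at least $\lambda\beta(B_r)+L\beta(\Gamma_s)-o(1)$.

*The absolutely continuous part.* Replace $\xi_s$ by $\xi$, and $\zeta_s$ by $\zeta=1_\omega\max\{\xi-\lambda,(v-V)/s\}$. The first integral changes by $o(1)$, by dominated convergence. The others change by at most $4\lambda\int|\xi_s-\xi|$ in total. The resulting integrand on $B_r$ is
$$I=g\,(\zeta\wedge L)-\lambda\zeta-\lambda(\zeta-L)_++2\lambda(g-\xi).$$
Outside $\omega$ we have $I\ge0$. In $\omega$ there are three cases.

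- If $\psi>v$, then $\xi=0$ and $-\lambda\le\zeta\le0$. Hence $I\ge\lambda g$.
- If $\psi=v$ and $g\le\lambda$, then $\zeta\le0$. Hence $I=(g-\lambda)\zeta\ge0$.
- If $\psi=v$ and $g>\lambda$, then $\zeta=g-\lambda$. Since $L\ge3\lambda$, we get $I=\zeta(\zeta\wedge L)-2\lambda(\zeta-L)_+\ge\lambda(\zeta-\lambda)_+$.

Thus $I\ge\lambda(g-2\lambda)_+$ throughout $\omega$.

Let $s\to0$ along a sequence with $\beta(\Gamma_s)\to m$. By (3.8) and (3.11),
$$\lambda\,(|Dv|-2\lambda)_+(B_r)+Lm-4\lambda C_1(m+Y)\le C\lambda(\varepsilon X+Y).$$
Choose $\ell=\max\{3,4C_1\}$, and use (3.2) to return from $v$ to $u$. ∎

## 4. Proof of Theorem A

Let $\gamma=|D^cu|$ and write $\operatorname{div}z=h\gamma+\mu'$ with $\mu'\perp\gamma$. Suppose that $h\ne0$ on a set of positive $\gamma$-measure. By Besicovitch's differentiation theorem there is a point $x_0$ such that, for balls $B_r$ centred at $x_0$ and $r\to0$:

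- $x_0$ is a $\gamma$-Lebesgue point of $h$ and of $\arctan\tilde u$, and $h(x_0)\ne0$;
- $(|\mu'|+|D^au|+|D^ju|)(B_r)=o(\gamma(B_r))$;
- $r^{-N}\gamma(B_r)\to\infty$.

Replacing $(u,z)$ by $(h(x_0)u,\operatorname{sign}(h(x_0))z)$, we may assume $h(x_0)=1$. Let $\bar u$ be the truncation of $u$ at the levels $\tilde u(x_0)\pm\varepsilon/2$. By the chain rule, the measures $|D\bar u|-\gamma$, $|D^c\bar u|-\gamma$ and $\operatorname{div}z-\gamma$ all have total variation $o(\gamma(B_r))$ on $B_r$.

Rescale $B_r$ to the unit ball and apply Proposition 3 with $f_0=0$. It gives
$$\gamma(B_{r/2})\le\big(C(N)\varepsilon+o(1)\big)\gamma(B_r).$$
If $C(N)\varepsilon<2^{-N-1}$, iteration contradicts $r^{-N}\gamma(B_r)\to\infty$. Hence $\operatorname{div}z\perp D^cu$.

For a solution, the singular part of $\operatorname{div}z$ equals $|D^cu|$, which must therefore vanish. ∎

## 5. Reduction to small oscillation

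From now on we write $w=|\nabla u|$. By Theorem A, a solution satisfies $z\cdot\nabla u=w$ and
$$\int z\cdot\nabla\varphi+w\varphi=\int f\varphi$$
for all bounded, compactly supported $\varphi\in W^{1,1}$. The function $u(Rx)$ is a solution with datum $Rf(Rx)$.

Let $u$ be bounded from below and let $\eta\ge0$ be a cutoff function. Testing with $\eta$, with $\eta(1-e^{-(u-k)_+})$ and with $\eta(1-e^{(k-u)_+})$ gives, respectively,
$$\int_{B_r}w\le Cr^{N-1}+\int_{B_{2r}}|f|, \tag{5.1}$$
$$\int_{\{u>k\}}\eta w\le\int_{\{u>k\}}(\eta|f|+|\nabla\eta|), \tag{5.2}$$
$$\int_{\{u<k\}}\eta w\le\int\big(e^{(k-u)_+}-1\big)(\eta f_-+|\nabla\eta|). \tag{5.3}$$
Also, $u\wedge M$ is a solution, with field $e^{-(u-M)_+}z$ and datum $e^{-(u-M)_+}f$.

The next lemma is the source of the threshold $(N-1)/2$.

**Lemma 4.** *Let $p\ge1$ and $p>(N-1)/2$. Let $u$ be a solution in $B_8$ that is bounded from below, with $\|f\|_{L^p}\le1$ and $\|f_-\|_{L^N}\le c_N$. Then there is $M=M(N,p)$ such that, after adding a constant to $u$,*
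$$u\ge0\ \text{ in }B_2,\qquad|\{u>M\}\cap B_2|\le\|f\|_{L^1(B_8)}.$$

*Proof.* By (5.1) and Poincaré's inequality, we may normalize $u$ so that $\|u\|_{L^1(B_4)}\le C$.

Suppose $u\ge k-2$ on $\operatorname{supp}\eta$, and put $v=(k-u)_+$, so that $e^v-1\le4v$ there. Combine (5.3) with the Sobolev inequality. If $c_N$ is small, the term with $f_-$ is absorbed, and
$$\|\eta v\|_{L^{N/(N-1)}}\le C\int v|\nabla\eta| .$$
This has two consequences. The first is immediate and the second follows by De Giorgi's iteration.

- (P1) If $u\ge k-2$ in a ball and $u\ge k$ near its boundary, then $u\ge k$ in the ball.
- (P2) There is $\theta=\theta(N)>0$ with the following property. If $u\ge k-2$ in $B_\rho(x)$ and $|\{u<k\}\cap B_\rho(x)|\le\theta\rho^N$, then $u\ge k-\frac12$ in $B_{\rho/2}(x)$.

Apply the one-dimensional maximal inequality to $a\mapsto\int_{\partial B_a}|f|^p$. We obtain a set $G\subset[2,3]$ with $|G|\ge1/2$ such that $\int_{B_{2r}(x)}|f|^p\le Cr$ whenever $|x|\in G$ and $r\le1$. Put
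$$\kappa=\max\Big\{\frac12,\ \frac{N-1}p-1\Big\}<1 .$$
For such $x$ and $r$, (5.1) gives $r^{1-N}\int_{B_r(x)}w\le Cr^{-\kappa}$. Summing Poincaré's inequality over dyadic radii yields
$$\int_{B_r(x)}|u|\le Cr^{N-\kappa}. \tag{5.4}$$

Let $S(a)=\operatorname{ess\,sup}_{B_a}(-u)$, which is finite and nondecreasing. Let $\rho_j=(C_2/j)^{1/\kappa}$ with $C_2$ large, and choose $j_0\ge2$ with $\rho_{j_0}\le1$. We claim that
$$a\in G,\quad S(a)\ge j\ge j_0\quad\Longrightarrow\quad S(a+\rho_j)>S(a)+1.$$
Suppose not. By (5.4), property (P2) applies with $k=1-S(a)$ in every ball $B_{\rho_j}(x)$ with $|x|=a$. So $u\ge\frac12-S(a)$ near $\partial B_a$. By (P1) the same bound holds in $B_a$, which contradicts the definition of $S(a)$.

Thus, for $j\ge j_0$, the set $\{a\in G:j\le S(a)<j+1\}$ has diameter at most $\rho_j$. If $S(2)\ge j_0$, it follows that $\frac12\le\sum_{j\ge\lfloor S(2)\rfloor}\rho_j$. The series converges because $\kappa<1$. Hence $S(2)\le C(N,p)$.

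For the second assertion, let $m_j=|\{u>M'-2^{-j}\}\cap B_{2+2^{-j}}|$. By (5.2) and the Sobolev inequality,
$$m_{j+1}^{1-1/N}\le C4^j(m_j+\|f\|_{L^1}),\qquad m_0\le\frac C{M'-1}.$$
If $|\{u>M'\}\cap B_2|>\|f\|_{L^1}$, then $\|f\|_{L^1}\le m_j$ for all $j$. For large $M'$ the recursion then forces $m_j\to0$, a contradiction. ∎

The next proof adapts the comparison arguments of [HI, Theorem 2.2] and [MS1]; see also [CL].

**Lemma 5.** *Let $0\le u\le M$ be a solution in $B_2$, and let $\varepsilon>0$ and $\rho\le1/8$. Then there is $c\in[0,M]$ such that*
$$|\{|u-c|>\varepsilon\}\cap B_{2\rho}|\le C(N,M,\varepsilon)\big(\rho^{N+1}+\|f\|_{L^1(B_2)}\big).$$

*Proof.* Let $|y|\le4\rho$ and write $u_y=u(\cdot+y)$, and similarly $z_y$ and $w_y$. Put $\gamma=\varepsilon/(2M)$ and $d_y=u-(1+\gamma)u_y$. Then
$$z\cdot\nabla d_y\ge w-(1+\gamma)w_y\ge z_y\cdot\nabla d_y .$$
For $k\ge0$, set
$$\beta_1(t)=e^{(t-k)_+/\gamma}-1,\qquad\beta_2(t)=(1+\gamma)\beta_1(t)-(t-k)_+ ,$$
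so that $\beta_2'=\beta_1'+\beta_1$. Let $0\le\eta\le1$ be supported in $B_1$. Test the equation for $u$ with $\eta\beta_1(d_y)$, test the equation for $u_y$ with $\eta\beta_2(d_y)$, and subtract. The terms containing $w$ cancel, leaving
$$\int\eta\,(d_y-k)_+w_y\le C\Big(\int_{\{d_y>k\}}|\nabla\eta|+\|f\|_{L^1}\Big).$$
Since $d_0\le0$, differentiation along $t\mapsto ty$ gives
$$\int\eta\,(d_y-k)_+^2\le2(1+\gamma)|y|\int_0^1\!\!\int\eta\,(d_{ty}-k)_+w_{ty}\,dx\,dt .$$

For $0\le j\le N+1$, define
$$k_j=\frac{j\varepsilon}{2(N+1)},\qquad r_j=1-\frac j{2(N+1)},\qquad a_j=\sup_{|y|\le4\rho}|\{d_y>k_j\}\cap B_{r_j}| .$$
The last two inequalities give $a_{j+1}\le C\rho(a_j+\|f\|_{L^1})$. Hence $a_{N+1}\le C(\rho^{N+1}+\|f\|_{L^1})$.

If $u>u_y+\varepsilon$, then $d_y>\varepsilon/2$. So the pairs $(x,x')\in B_{2\rho}\times B_{2\rho}$ with $|u(x)-u(x')|>\varepsilon$ have measure at most $C\rho^Na_{N+1}$. By Fubini's theorem we can take $c=u(x')$ for a suitable $x'$. ∎

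**Lemma 6.** *Given $M$ and $0<\varepsilon\le1/4$, there are $\rho,\delta\in(0,1/8)$ with the following property. Let $u\ge0$ be a solution in $B_2$ with $|\{u>M\}|\le\delta$ and $\|f\|_{L^1}\le\delta$. Then, with $\lambda_*=1/(\varepsilon\rho)$,*
$$\int_{B_{\rho/2}}(w-8\lambda_*)_+\le C(N)\,\varepsilon\int_{B_{2\rho}}(w-\lambda_*)_++C(N,M)\int_{B_{2\rho}}(|f|-1)_+ .$$

*Proof.* Take $\delta=\rho^{N+1}$. Apply Lemma 5 to $u\wedge M$ with $\varepsilon/4$ in place of $\varepsilon$. Then rescale $B_\rho$ to $B_1$, keeping the same notation. The set $E=\{|u-c|>\varepsilon/4\}\cap B_2$ satisfies $|E|\le C(N,M,\varepsilon)\rho$. Put
$$A=\{|u-c|>\varepsilon/2\}\cap B_2,\qquad X=\int_{B_2}(w-1/\varepsilon)_+,\qquad F=\int_{B_2}(|f|-1)_+ .$$

For small $\rho$, the function $(|u-c|-\varepsilon/4)_+$ vanishes on at least half of $B_2$. By [GT, Lemma 7.16], it is bounded at a.e. $x$ by $C\int_Ew(y)|x-y|^{1-N}dy$. Integrate over $A\subset E$ and use $w\le1/\varepsilon+(w-1/\varepsilon)_+$:
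$$\frac\varepsilon4|A|\le C|E|^{1/N}\Big(\frac{|A|}\varepsilon+X\Big).$$
If $\rho$ is small enough, this gives $|A|\le\varepsilon e^{-M}X$. Since $u\ge0$ and $c\le M$, inequalities (5.2) and (5.3) yield
$$\int_{A\cap B_1}w\le C(N)e^M\int_A(1+|f|)\le C(N)(\varepsilon X+e^MF). \tag{5.5}$$

Let $\bar u$ be the truncation of $u$ at the levels $c\pm\varepsilon/2$. Then $\operatorname{div}z=|\nabla\bar u|+f_0+f_1$, with $f_0=-T_1f$ and $f_1=w1_A-(f-T_1f)$. Proposition 3 with $\lambda=4/\varepsilon$, together with (5.5), gives
$$\int_{B_{1/2}}(w-8/\varepsilon)_+\le C(N)(\varepsilon X+e^MF).$$
Scaling back proves the lemma. ∎

## 6. Proofs of Theorem B and the Corollary

**Proof of Theorem B.** Choose $p=N$ in case (a), any $p$ with $\max\{1,(N-1)/2\}<p<q$ in case (b), and $p=1$ in case (c). Each hypothesis is preserved by rescaling and by restriction to smaller balls. In cases (a) and (b), let $M$ be given by Lemma 4. Fix $\varepsilon$, to be chosen below, and take $\rho,\delta,\lambda_*$ from Lemma 6.

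We claim that there is $\tau>0$ such that every such solution in $B_8$ satisfies
$$\int_{B_{\rho/2}}(w-8\lambda_*)_+\le C(N)\,\varepsilon\int_{B_{2\rho}}(w-\lambda_*)_++C\int_{B_8\cap\{|f|>\tau\}}|f|^p . \tag{6.1}$$
Choose $\delta_1\le\min\{1,c_N\}$ so that $\|f\|_{L^p(B_8)}\le\delta_1$ implies $\|f\|_{L^1(B_8)}\le\delta$. Choose $\tau\le1$ with $\tau^p|B_8|\le\delta_1^p/2$.

If $\|f\|_{L^p(B_8)}\le\delta_1$, then Lemma 6 applies after adding a constant to $u$. This is immediate in case (c) and follows from Lemma 4 in the other cases. So (6.1) holds.

If $\|f\|_{L^p(B_8)}>\delta_1$, then (5.1) gives
$$\int_{B_1}w\le C\int_{B_8}|f|^p\le2C\int_{B_8\cap\{|f|>\tau\}}|f|^p ,$$
and (6.1) holds again.

Now let $u$ be the given solution in $B_2$. For $\lambda\ge9\lambda_*$, put $R=\lambda_*/\lambda$ and
$$\Theta(\lambda)=\lambda^{q-1}\int_{B_{1+R}}(w-\lambda)_+ .$$
Apply (6.1) to $u(x+R\,\cdot)$ and integrate over $x\in B_{1+R/8+\rho R/2}$. By Fubini's theorem,
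$$\Theta(8\lambda)\le8^{q-1}4^NC(N)\,\varepsilon\,\Theta(\lambda)+C\lambda^{q-p}\int_{B_2\cap\{|f|>\tau\lambda/\lambda_*\}}|f|^p .$$
Choose $\varepsilon=\varepsilon(N,q)$ so that the coefficient of $\Theta(\lambda)$ is at most $1/2$.

Because $p<q$, the last term has integral at most $C\|f\|_{L^q}^q$ with respect to $d\lambda/\lambda$, and supremum at most $C\|f\|_{L^{q,\infty}}^q$. Also $\Theta\le C(1+\|f\|_{L^1})$ on $[9\lambda_*,72\lambda_*]$, by (5.1) and a covering. Iteration gives
$$\int_{9\lambda_*}^\infty\Theta\,\frac{d\lambda}\lambda\le C(1+\|f\|_{L^q}^q),\qquad\sup\Theta\le C(1+\|f\|_{L^{q,\infty}}^q).$$
Since $\lambda^q|\{w>2\lambda\}\cap B_1|\le\Theta(\lambda)$, both estimates follow. ∎

**Proof of the Corollary.** Theorem A gives $u\in W^{1,1}_0(\Omega)$. For the global estimate we extend $u$ to a solution on $\mathbb R^N$.

Let $r_0$ be the radius of the exterior balls. The function $1-1_{B_{r_0}}$ is an $(N/r_0)$-supersolution, since it is calibrated by $x/\max\{r_0,|x|\}$. By Lemma 1(iii), so is $1_\Omega$. For $\varphi\in C_c^\infty(\mathbb R^N)$ and small $t>0$, compare $1_\Omega$ with $1_\Omega+t|\varphi|1_{\Omega^c}$. This gives
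$$\int_{\partial\Omega}|\varphi|\,d\mathcal H^{N-1}\le\int_{\Omega^c}\Big(|\nabla\varphi|+\frac N{r_0}|\varphi|\Big).$$
The normal trace $[z,\nu]$ is bounded by 1. By the Hahn–Banach theorem, we can therefore define $z$ and $f$ on $\Omega^c$, with $|z|\le1$ and $|f|\le N/r_0$, so that
$$\int_{\Omega^c}(z\cdot\nabla\varphi-f\varphi)=-\int_{\partial\Omega}[z,\nu]\varphi\,d\mathcal H^{N-1}.$$
By Green's formula, the extension of $u$ by zero is a solution in $\mathbb R^N$ with datum $f\ge-N/r_0$. Hypothesis (b) holds on all balls of a fixed small radius. Cover $\overline\Omega$ by finitely many balls of half that radius and apply Theorem B. ∎

## 7. Proof of Theorem C

By Theorem B and rescaling, we may assume that $w$ and $H=\operatorname{div}z=w-f$ lie in $L^q(B_1)$. In particular $u$ is continuous. Constants may now depend on these two norms. Put $n=N-1$.

The gain over Morrey's exponent comes from showing that two level sets which are close at one point stay close over a much wider region.

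**Step 1: the level sets.** Each truncation $v$ of $u$ locally minimizes $\int|Dv|+\int Hv$, by (2.2). Passing to the limit in rescaled truncations, $\{u<t\}$ locally minimizes $P(E)-\int_EH$.

We use the regularity theory for such sets when $H\in L^q$ and $q>N$ [Ma, Ta]. Blow-ups at boundary points are minimizing cones, and the boundary is a $C^{1,\beta}$ hypersurface near any point where a blow-up is a half-space. A minimizing cone contained in a half-space is a half-space. Hence every boundary point with an exterior touching ball is regular. Let $\Sigma_t$ be the regular part of the boundary.

Inner variations of the truncations give, for compactly supported smooth fields $\Xi$,
$$\int_{\{a<u<b\}}\big(\operatorname{div}\Xi-z\cdot D\Xi\,z-Hz\cdot\Xi\big)w\,dx=0 .$$
By the coarea formula, $\Sigma_t$ has weak mean curvature $H$ for a.e. $t$, and
$$\int\!\!\int_{\Sigma_t}|H|^{q-1}d\mathcal H^n\,dt=\int|H|^{q-1}w\le C. \tag{7.1}$$
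By elliptic regularity, $\Sigma_t$ is locally of class $W^{2,q-1}$ for a.e. $t$. Let $\nu$ be its outer normal. As $q-1>n$, the map $y\mapsto(y,\nu(y))$ is differentiable a.e. and preserves $\mathcal H^n$-null sets. So the area formula applies to $(y,s)\mapsto y+s\nu(y)$.

Let $\delta=\operatorname{dist}(\cdot,\{u<t\})$, and let $\Delta\delta$ denote its a.e. pointwise Laplacian. At a.e. point $y+s\nu(y)$ with nearest point $y$, the principal curvatures at $y$ satisfy $1+s\kappa_j>0$, and
$$\Delta\delta=\sum_j\frac{\kappa_j}{1+s\kappa_j}\le\frac{H(y)}{1+sH(y)/n},\qquad\prod_j(1+s\kappa_j)\le\Big(1+\frac{sH(y)}n\Big)^n .$$
The product is the Jacobian of the normal map. Since $q-1>n$, for small $d$ we obtain the Heintze–Karcher type bound
$$\int_{B_{1/2}\cap\{0<\delta<3d\}}(\Delta\delta)_+^{q-1}\le3d\int_{\Sigma_t}|H|^{q-1}d\mathcal H^n. \tag{7.2}$$
The same statements hold for the sets $\{u>t\}$.

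**Step 2: choice of scales.** Let $x_1,x_2\in B_{1/4}$, with $d_0=|x_1-x_2|$ small and $u(x_2)-u(x_1)=3\tau>0$. We must show that $\tau\le Cd_0^\alpha$, so we may assume $\tau\ge d_0$. By Morrey's inequality, $\tau$ is small.

By (7.1), we can choose $t_1\in(u(x_1),u(x_1)+\tau)$ and $t_2\in(u(x_2)-\tau,u(x_2))$ to which Step 1 applies, with $\int_{\Sigma_{t_i}}|H|^{q-1}\le C/\tau$. Put
$$\delta_1=\operatorname{dist}(\cdot,\{u<t_1\}),\qquad\delta_2=\operatorname{dist}(\cdot,\{u>t_2\}),\qquad\phi=\delta_1+\delta_2 .$$
Then $\phi>0$ on $\overline{B_{1/2}}$ and $\phi(x_1)\le d_0$.

Starting at $x_1$, move from $x$ to $x'$ whenever $|x'-x|\le3\phi(x)/\sqrt\tau$ and $\phi(x')<\phi(x)/2$. The radii involved sum to at most $6\sqrt{d_0}<1/4$. So the process stops at a point $x_0$ such that
$$d:=\phi(x_0)\le d_0,\qquad r:=d/\sqrt\tau,\qquad\phi\ge d/2\ \text{ in }B_{3r}(x_0)\subset B_{1/2}.$$

Let $\Gamma=B_{3r}(x_0)\cap\{0<\delta_1,\delta_2<3d\}$ and $h=(\Delta\delta_1)_++(\Delta\delta_2)_+$. For $x\in\Gamma$, Morrey's inequality gives $\tau^q\le Cd^{q-N}\int_{B_{3d}(x)}w^q$. Integrating in $x$ gives $|\Gamma|\le C(d/\tau)^q$. By (7.2), $\int_\Gamma h^{q-1}\le Cd/\tau$. Hölder's inequality then gives $\int_\Gamma h^n\le C(d/\tau)^{q-n}$, so
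$$\int_\Gamma\Big(1+\frac d\tau h\Big)^n\le C(d/\tau)^q. \tag{7.3}$$

**Step 3: sliding paraboloids.** We use the Alexandrov–Bakelman–Pucci argument in the form of [Sa]. For $\theta\in[1/3,2/3]$, let
$$\Psi=\tfrac12\big(\theta\delta_1^2+(1-\theta)\delta_2^2\big).$$
This function is semiconcave, with $D^2\Psi\le I$. Let $\Gamma_\theta$ be the set of points that minimize $\Psi(x)+\frac\tau2|x-a|^2$ over $\mathbb R^N$ for some $a\in\overline{B_r(x_0)}$. On $\Gamma_\theta$, the map $x\mapsto a=x+\nabla\Psi(x)/\tau$ is Lipschitz, and $D^2\Psi\ge-\tau I$ a.e. Hence
$$|B_r|\le\int_{\Gamma_\theta}\det(I+D^2\Psi/\tau). \tag{7.4}$$

Comparison with $x_0$ shows that the minimum value is at most $d^2$. So every $x\in\Gamma_\theta$ has $|x-a|\le\sqrt2\,r$ and $\delta_i(x)<3d$. Both semiconcave summands of $\Psi$ are differentiable at $x$. Writing $\nabla(\delta_i^2/2)=\delta_ie_i$ with $|e_i|=1$, we get
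$$|\theta\delta_1e_1+(1-\theta)\delta_2e_2|\le\sqrt{2\tau}\,d .$$
Since $\phi(x)\ge d/2$ and $\tau$ is small, it follows that
$$|\theta-\delta_2/\phi|\le3\sqrt\tau,\qquad\delta_1,\delta_2\ge d/8,\qquad|e_1+e_2|\le C\sqrt\tau. \tag{7.5}$$
In particular, $\Gamma_\theta\subset\Gamma$.

At a.e. point of $\Gamma_\theta$, the matrices $M_i=D^2(\delta_i^2/2)$ satisfy $M_i\le I$ and $M_ie_i=e_i$. Since $D^2\Psi\ge-\tau I$, also $|M_i|\le C$. Thus
$$e_1\cdot M_2e_1=1+(e_1+e_2)\cdot(M_2-I)(e_1+e_2)\ge1-C\tau .$$
So the largest eigenvalue of $D^2\Psi$ lies in $[1-C\tau,1]$. As $\Delta\Psi\le1+3dh$, the other $n$ eigenvalues have sum at most $C\tau+3dh$. By the arithmetic–geometric mean inequality,
$$\det(I+D^2\Psi/\tau)\le\frac C\tau\Big(1+\frac d\tau h\Big)^n .$$

Integrate (7.4) in $\theta$. By (7.5), a given point lies in $\Gamma_\theta$ only for $\theta$ in an interval of length $6\sqrt\tau$. Using (7.3), we obtain
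$$\Big(\frac d{\sqrt\tau}\Big)^N\le\frac C{\sqrt\tau}\Big(\frac d\tau\Big)^q .$$
Hence $\tau^{q-(N-1)/2}\le Cd^{q-N}\le Cd_0^{q-N}$, which is the assertion. ∎

The scales in this proof match the optimal exponent $(q-N)/(q+1)$ found by Schmidt and Schütt [SS] for a single set with variational mean curvature in $L^q$. The proof above needs no flatness, so it also covers singular level sets.

## 8. Proof of Theorem D

**An array of wells.** Let $d=N$ for (i) and $d=N-1$ for (ii). Let $\ell$ be small and define $\rho$ by $\rho^{d-1}=\ell^d$. Let $r$ be the distance from $(x_1,\dots,x_d)$ to the lattice $2\ell\mathbb Z^d$. For $r_1<\rho/2$, set
$$u=0,\qquad z=\Big(\frac\rho r\Big)^{d-1}\frac{(\ell^d-r^d)_+}{\ell^d-\rho^d}\,\nabla r\qquad\text{for }r\ge\rho,$$
$$u=(d-1)\log\frac r\rho,\qquad z=\nabla r\qquad\text{for }r_1\le r\le\rho .$$
This is a solution in $\{r>r_1\}$ with $0\le f\le2d$. Moreover,
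$$\int_{B_1}w^q\ge c\,\ell^{-d}\int_{r_1}^\rho r^{d-1-q}dr\ge c\,\rho^{1-q}, \tag{8.1}$$
which tends to infinity as $\ell\to0$. It remains to fill the cores $\{r<r_1\}$ at small cost. Let $u_1=(d-1)\log(r_1/\rho)$.

**(i)** In the cores take $u=u_1$ and $z=r\nabla r/r_1$, so that $f=-N/r_1$. They contribute at most $C\ell^{-N}r_1^{N-q}$ to $\int_{B_2}|f|^q$. For $q<N$ this tends to zero with $r_1$. For $q=N$ and fixed $\ell$, it stays bounded while the middle term of (8.1) diverges.

**(ii)** Here the cores are thin tubes parallel to the $x_N$-axis. For small $\varepsilon$, define
$$g(r)=\min\Big\{\frac r{\sqrt{(\varepsilon^2-r^2)_+}},\ \frac1\varepsilon\Big\},\qquad\chi(r)=1-\int_0^rg .$$
Let $r_1\le2\varepsilon$ be the zero of $\chi$. Put $b=3-x_N$, which lies in $[1,5]$ on $B_2$. In the cores take
$$u=u_1-A\,b\,\chi(r),\qquad z=\frac{\nabla u}{|\nabla u|}=\frac{bg\nabla r+\chi e_N}Q,\qquad Q=\sqrt{b^2g^2+\chi^2}.$$
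Both $u$ and $z$ are Lipschitz and match the outer solution at $r=r_1$.

At each point either $\chi\ge1/2$ or $g\ge1$, so $Q\ge\frac12\sqrt{1+g^2}$. Also $0\le g'\le(1+g^2)^{3/2}/\varepsilon$ and $g/\sqrt{1+g^2}\le r/\varepsilon$. Therefore
$$0\le\operatorname{div}z=\frac{(N-2)bg}{rQ}+\frac{b\chi^2g'+2b\chi g^2}{Q^3}\le\frac{C_0}\varepsilon .$$
Choose $A=2C_0/\varepsilon$. Then $f=AQ-\operatorname{div}z$ satisfies $0\le f\le C\varepsilon^{-2}$. The cores contribute at most $C\ell^{1-N}\varepsilon^{N-1-2q}$ to $\int_{B_2}f^q$. This tends to zero with $\varepsilon$ when $q<(N-1)/2$.

**Graphical solutions.** For (iii) and (iv), define $u$ near the origin by $x_N=h(x',u(x))$, where $h(x',t)$ is increasing in $t$. Take $z=\nabla u/|\nabla u|$. Away from the origin,
$$w=\frac{\sqrt{1+|\nabla'h|^2}}{h_t},\qquad\operatorname{div}z=-\operatorname{div}'\frac{\nabla'h}{\sqrt{1+|\nabla'h|^2}} .$$
The origin is removable, since $u$ is continuous and $z$ is bounded.

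**(iii)** For $1<a<2$, put $\varrho=(|x'|^2+|t|^{1/(a-1)})^{1/2}$ and $h=t\varrho^{2-a}$. Near the origin, $w$ is comparable to $\varrho^{a-2}$, and $|\operatorname{div}z|\le C\varrho^{a-2}$. So for large $K$, the function $Ku$ is a solution with $0\le f\le C\varrho^{a-2}$.

The set of $x$ where $\varrho<s$ has measure at most $Cs^{N-1+a}$. Hence $f\in L^q$ whenever $a>a_q:=(2q-N+1)/(q+1)$. On the axis, $|u(0,x_N)|=|x_N|^{2-2/a}$. Finally, $2-2/a\downarrow\alpha$ as $a\downarrow a_q$.

**(iv)** Put $\varrho=(|x'|^4+t^2)^{1/4}$, $\Lambda=\log\log(1/\varrho)$, and
$$h=\frac t\Lambda-\frac{(\Lambda-1)|x'|^2}{2(N-1)} .$$
We have $\varrho|\nabla'\Lambda|+\varrho^2|D^2_{x'}\Lambda|+\varrho^2|\Lambda_t|\le Ce^{-\Lambda}$. It follows that
$$h_t=\frac1\Lambda+O(e^{-\Lambda}),\qquad\nabla'h=O(\Lambda\varrho),\qquad D^2_{x'}h=-\frac{\Lambda-1}{N-1}I+O(e^{-\Lambda}).$$
Thus $w=\Lambda+o(1)$ and $\operatorname{div}z=\Lambda-1+o(1)$ as $x\to0$. So $f$ extends continuously with $f(0)=1$, while $|\nabla u|\to\infty$. ∎
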